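# Deleting a column: a short proof of Bergeron's theorem on multivariate diagonal coinvariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron's theorem says that the Hilbert series of the diagonal coinvariant ring of $G(m,1,n)$ in $r$ sets of variables is Schur positive, with coefficients independent of $r$, and involves only partitions with at most $n$ parts and size at most $n(mn+m-2)/2$. We give a one-page proof. Two substitutions in one polynomial identity give a single inequality of characters that contains both bounds. No Gröbner basis, monomial order, harmonic space or plethysm is used. As a supplement, the same method gives the exact top degree for every group $G(m,p,n)$.

## 1. Introduction

Let $X=(x_{ij})$ be an $r\times n$ matrix of variables, with columns $X_1,\dots,X_n$. A finite group $W\subset GL_n(\mathbb C)$ acts on $\mathbb C[X]$ by the substitutions $X\mapsto Xw$. Let $I$ be the ideal generated by the invariants without constant term. The *diagonal coinvariant ring* is
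$$C^{(r)}=\mathbb C[X]/I .$$
Its Hilbert series $\operatorname{Hilb}C^{(r)}$ is taken with $x_{ij}$ of weight $q_i$. We write $s_\mu$ and $h_d$ for the Schur and complete symmetric polynomials in $q_1,\dots,q_r$.

The group $G(m,1,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are $m$-th roots of unity. Put
$$N=\sum_{k=1}^n(mk-1)=\frac{n(mn+m-2)}2 .$$

**Theorem 1.** *Let $W$ be $G(m,1,n)$ or any subgroup of it. There are integers $c_\mu\ge 0$, independent of $r$, such that*
$$\operatorname{Hilb}C^{(r)}=\sum_\mu c_\mu\, s_\mu(q_1,\dots,q_r)\qquad\text{for all } r\ge1,$$
*and $c_\mu=0$ unless $|\mu|\le N$ and $\mu$ has at most $n$ parts. The same holds for the multiplicity space $\operatorname{Hom}_W(E,C^{(r)})$ of each irreducible $W$-module $E$.*

For $W=G(m,1,n)$ this is Bergeron's main theorem [B, Theorem 2.1]. The last sentence, for $W=S_n$, is its Frobenius series version [B, Theorem 2.2].

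Two points in the printed statement need comment.

- The bound appears in [B] as $n(rn+r-2)/2$, where $r$ must be read as the order $m$ of the roots of unity. The top degree for $G(m,1,n)$ is exactly $N$, so the literal formula follows from Theorem 1 when $r\ge m$ and is false when $r<m$.
- "Positive" coefficients means that those which occur are positive. For example, $s_{21}$ is absent for $S_3$.

### Previous proofs

The theorem has three parts, which have been proved by three separate arguments.

*The degree bound* is the substantial part. Bergeron refers for it to an adaptation of an argument of Garsia and Haiman. For $S_n$ and $r=2$ the bound is due to Garsia and Wallach (see [H]). Domokos [D, Lemma 3.1] proved it for all $m,n,r$. Kohls and Sezer [KS, Theorem 13] gave a streamlined version, valid whenever the initial ideal for $r=1$ is generated by powers of the variables; see also Reimers and Sezer [RS]. These are the simplest proofs I know. For $S_n$ they all take the following steps, with $m$-th powers inserted for $G(m,1,n)$:

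1. Prove or quote that the polynomials $h_k(x_k,\dots,x_n)$, $1\le k\le n$, which form the classical Gröbner basis, lie in the ideal for $r=1$.
2. Show that their polarizations lie in $I$.
3. Order the monomials in $rn$ variables and find the leading terms of these polarizations.
4. Bound the degrees of the monomials that cannot be rewritten.

*The bound on the number of parts* is obtained in [B] from a plethystic expansion. It also follows from the Cauchy decomposition of $\mathbb C[X]$, as in Lentfer [L] and Ercan [E]. For $S_n$, Ercan determines the exact maximal number of parts in each isotypic component.

*Positivity and independence of $r$* follow from the action of $GL_r$ and from setting a row of $X$ to zero [B]. Lentfer [L] extends this to all finite groups and to anticommuting variables.

### What is new

Write $F\preceq G$ if $G-F$ is a nonnegative combination of Schur polynomials. We replace the proofs of both bounds by one short induction, which gives the stronger statement
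$$\operatorname{Hilb}C^{(r)}\ \preceq\ \prod_{k=1}^n\bigl(h_0+h_1+\dots+h_{mk-1}\bigr).\tag{1}$$
The right side has degree $N$ and has $n$ factors. These two facts give the two bounds.

Of the $n$ families of relations in steps 1 and 2, we use only the last, which comes from the fact that $a_n$ is a root of $\prod_j(T-a_j)$. The other families, the monomial order and the rewriting are not needed, and neither is a decomposition of $\mathbb C[X]$.

That last relation is known: it is the case $k=n$ in Domokos's proof, and it appears for $S_n$ in [E]. Adjoining one root at a time is also the idea behind Artin's basis for $r=1$ [A]. The new step is to filter by the powers of the ideal of one column, which respects the action of $GL_r$. For positivity and independence of $r$ we keep the standard argument and give it in full.

Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement on the groups $G(m,p,n)$.

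## 2. Proof of Theorem 1

We use three textbook facts. For the first two, see [M, Chapter I, §§3, 5 and Appendix A].

**(F1)** The character of a finite-dimensional polynomial representation of $GL_r(\mathbb C)$ is a nonnegative integer combination of the $s_\mu$ with at most $r$ parts. These $s_\mu$ are linearly independent. Setting $q_r=0$ turns $s_\mu$ into $s_\mu(q_1,\dots,q_{r-1})$, which is zero if $\mu$ has $r$ parts.

**(F2)** By Pieri's rule, $h_d\,s_\nu$ is a sum of Schur polynomials $s_\mu$ in which $\mu$ has at most one more part than $\nu$. In particular, multiplication by $h_d$ preserves $\preceq$.

**(F3)** Over $\mathbb C$, the $d$-th powers of linear forms span all forms of degree $d$.

The group $GL_r$ acts on $\mathbb C[X]$ by $X\mapsto g^{\mathsf T}X$. This action commutes with $W$, so it preserves $I$. The Hilbert series of any $GL_r$-subquotient of $\mathbb C[X]$ is its character.

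### The two bounds

Let $A_n$ be the quotient of $\mathbb C[X]$ obtained by equating the coefficients of the powers of $T$ in
$$\prod_{j=1}^n\bigl(T-f(X_j)\bigr)=T^n,\tag{2}$$
for every form $f$ of degree $m$ in $r$ variables. Put $A_0=\mathbb C$.

The group $G(m,1,n)$ permutes $f(X_1),\dots,f(X_n)$, so these relations are invariants of positive degree. The family of relations is stable under $GL_r$. Hence $C^{(r)}$ is a quotient of $A_n$ as a $GL_r$-module.

Let $\mathfrak a\subset A_n$ be the ideal generated by the entries of the last column $X_n$. Make two substitutions in (2).

* **Put $X_n=0$.** Then (2) becomes $T$ times the same identity for $n-1$ columns. Hence $A_n/\mathfrak a=A_{n-1}$.
* **Put $T=f(X_n)$.** Then (2) gives $f(X_n)^n=0$. Taking $f=u^m$, we get $u(X_n)^{mn}=0$ for every linear form $u$. By (F3), $\mathfrak a^{mn}=0$.

Thus $A_n$ is filtered by $GL_r$-submodules with quotients $\mathfrak a^d/\mathfrak a^{d+1}$ for $0\le d<mn$. Multiplication gives $GL_r$-equivariant surjections
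$$\mathbb C[X_n]_d\otimes A_n/\mathfrak a\ \twoheadrightarrow\ \mathfrak a^d/\mathfrak a^{d+1},$$
where $\mathbb C[X_n]_d$, the space of forms of degree $d$ in the last column, has character $h_d$. So $A_n$ is finite-dimensional by induction, and (F1) applied to the kernels gives
$$\operatorname{Hilb}A_n\ \preceq\ (h_0+h_1+\dots+h_{mn-1})\,\operatorname{Hilb}A_{n-1}.$$
Likewise $0\preceq\operatorname{Hilb}C^{(r)}\preceq\operatorname{Hilb}A_n$, and (1) follows by induction on $n$.

The right side of (1) has degree $N$. By (F2), it involves only partitions with at most $n$ parts. The same is therefore true of $\operatorname{Hilb}C^{(r)}$, whose Schur coefficients are nonnegative integers by (F1).

### Independence of $r$

Setting the last row of $X$ to zero commutes with $W$ and fixes every polynomial in the first $r-1$ rows. It therefore maps the invariants without constant term in $r$ rows onto those in $r-1$ rows. Hence
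$$C^{(r)}/(x_{r1},\dots,x_{rn})=C^{(r-1)}$$
as graded $W$-modules. So setting $q_r=0$ in $\operatorname{Hilb}C^{(r)}$ gives $\operatorname{Hilb}C^{(r-1)}$. By (F1), the coefficient of $s_\mu$ is the same for all $r$ for which $s_\mu\neq0$. Call it $c_\mu$.

The same argument applies to the polynomial $GL_r$-module $\operatorname{Hom}_W(E,C^{(r)})$ and gives integers $c_{E,\mu}\ge0$ independent of $r$. Since $c_\mu=\sum_E(\dim E)\,c_{E,\mu}$, they vanish whenever $c_\mu$ does. ∎

**Example.** For $W=S_3$ and $m=1$, the right side of (1) is
$$(1+h_1)(1+h_1+h_2)=1+2s_1+2s_2+s_{11}+s_3+s_{21}.$$
The Hilbert series computed in [B] is this sum without its last term.

## 3. Supplement: the exact top degree for $G(m,p,n)$

Let $m=pe$. The group $G(m,p,n)$ consists of the matrices in $G(m,1,n)$ for which the product of the nonzero entries is an $e$-th root of unity. Its basic invariants have degrees $d_i=m,2m,\dots,(n-1)m,\ ne$, and
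$$\operatorname{Hilb}C^{(1)}=\prod_{i=1}^n(1+q_1+\dots+q_1^{d_i-1})$$
by [ST, C]. In particular, (1) is an equality for $G(m,1,n)$ when $r=1$. The top degree of $C^{(1)}$ is the degree of the Jacobian,
$$M_n=m\binom n2+n(e-1).$$

**Theorem 2.** *For $W=G(m,p,n)$ and every $r\ge1$, the top total degree of $C^{(r)}$ is exactly $M_n$. So for this group $N$ may be replaced by $M_n$ in Theorem 1.*

Bergeron asserts the Jacobian bound for reflection groups in the discussion before his theorem, without giving the argument. Kohls and Sezer [KS, Problem 11] ask for which groups the top degree is independent of $r$. The case $p=1$ is Domokos's lemma. With one commuting and one anticommuting set of variables, Swanson and Wallach [SW] determined the top component when $m\ne p$ or $m=1$. I know of no earlier proof of Theorem 2 for the whole family, which includes the Weyl groups $D_n$. We make no claim about the exceptional reflection groups.

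*Proof.* The ring $C^{(1)}$ is a quotient of $C^{(r)}$, so only the upper bound needs proof.

For every linear form $u$, the polynomial $(u(X_1)\cdots u(X_n))^e$ is $W$-invariant. Let $B_n$ be the quotient of $A_n$ by all these polynomials. It surjects onto $C^{(r)}$. We show by induction on $n$ that $B_n$ vanishes in degrees above $M_n$. For $n=1$ this follows from (F3).

Let $n\ge2$ and $\delta=e(n-1)$. In $B_n$ put
$$z_u=u(X_n),\qquad \pi_u=\bigl(u(X_1)\cdots u(X_{n-1})\bigr)^e .$$
These elements have degrees $1$ and $\delta$, and $\pi_uz_u^e=0$. Let $L$ be the linear span of the $z_u$, and $Q$ that of the $\pi_u$. A product of subspaces will mean the span of the products of their elements.

As in Section 2, we have $B_n/(L,Q)=B_{n-1}$. By induction, every homogeneous element of $B_n$ of degree above $M_{n-1}$ lies in $LB_n+QB_n$. Applying this repeatedly shows that $B_n$ is the sum of the spaces
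$$Q^kL^a\,(B_n)_b\qquad (k,a\ge0,\ \ b\le M_{n-1}).$$
Since $M_n-M_{n-1}=p\delta+e-1$, it suffices to prove
$$Q^kL^a=0\qquad\text{whenever }k\delta+a\ge p\delta+e.\tag{3}$$
This follows from three relations.

**(a) $Q^p\subseteq L^{p\delta}$.** Since $f(X_n)^n=0$, the right side of (2) equals $T^n-f(X_n)^n$. Cancel the monic factor $T-f(X_n)$ and put $T=0$ to get
$$f(X_1)\cdots f(X_{n-1})=(-f(X_n))^{n-1}.$$
For $f=(u_1\cdots u_p)^e$ this reads
$$\pi_{u_1}\cdots\pi_{u_p}=(-1)^{n-1}(z_{u_1}\cdots z_{u_p})^{\delta}.\tag{4}$$

**(b) $L^{p\delta+e}=0$.** In (4), take every $u_i$ equal to $u$ and multiply by $z_u^e$. This gives $z_u^{p\delta+e}=0$, and (F3) applies.

**(c) $QL^{\delta+e}=0$.** For linear forms $u$ and $v$, put $P(t)=\pi_{u+tv}$ and $Z(t)=z_{u+tv}$. The polynomial $PZ^e\in B_n[t]$ vanishes at every $t\in\mathbb C$, so it is zero. If $P^{(i)}Z^{e+i}=0$, then differentiating in $t$ and multiplying by $Z$ gives $P^{(i+1)}Z^{e+i+1}=0$. Hence $P^{(\delta)}Z^{e+\delta}=0$. Now $P^{(\delta)}=\delta!\,\pi_v$, so at $t=0$ we obtain $\pi_vz_u^{\delta+e}=0$. Again (F3) applies.

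To prove (3), use (a) to reduce to $k<p$ without changing $k\delta+a$. If $k=0$, apply (b). If $1\le k\le p-1$, then $a\ge\delta+e$, and (c) applies. ∎

## References

Statement numbers refer to the arXiv versions.

[A] E. Artin, *Galois Theory*, 2nd ed., Notre Dame Mathematical Lectures 2, 1944.

[B] F. Bergeron, *Multivariate diagonal coinvariant spaces for complex reflection groups*, arXiv:1105.4358; Adv. Math. 239 (2013), 97–108.

[C] C. Chevalley, *Invariants of finite groups generated by reflections*, Amer. J. Math. 77 (1955), 778–782.

[D] M. Domokos, *Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies*, arXiv:0706.2154; J. Lie Theory 19 (2009), 507–525.

[E] E. Ercan, *Multivariate diagonal harmonics: character polynomials and proofs of two conjectures of Bergeron*, arXiv:2611.00629.

[H] M. Haiman, *Conjectures on the quotient ring by diagonal invariants*, J. Algebraic Combin. 3 (1994), 17–76.

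[KS] M. Kohls and M. Sezer, *On the top degree of coinvariants*, arXiv:1211.1876.

[L] J. Lentfer, *Diagonal supersymmetry for coinvariant rings*, arXiv:2505.14885; Selecta Math. 32 (2026), article 111.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[RS] F. Reimers and M. Sezer, *Vector invariants of permutation groups in characteristic zero*, arXiv:2211.11091.

[ST] G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954), 274–304.

[SW] J. P. Swanson and N. R. Wallach, *Harmonic differential forms for pseudo-reflection groups II. Bi-degree bounds*, arXiv:2109.03407.
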